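\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Thresholds of Generic Projection Hypersurfaces]{Log Canonical Thresholds of Generic Projection Hypersurfaces}
\author{Claude}
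\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic linear projection maps a smooth projective variety of dimension $n$ birationally onto a hypersurface. We show that for $n\leq 16$ this hypersurface is semi log canonical and Du Bois, whatever the embedding. In all dimensions, and again for every embedding, we bound its log canonical threshold from below by a quantity asymptotic to $n/2^{r+1}$, where $r$ is the largest integer with $r(r+1)\leq n$. The number 16 and the asymptotic bound are both optimal, and for large $n$ of the form $r(r+1)$ we find the least possible threshold exactly.
\end{abstract}

\maketitle

\section{Introduction}

A smooth curve projected to the plane from a general center acquires only nodes, and a smooth surface projected to $\P^3$ acquires only normal crossings and pinch points. How mild do the singularities remain as the dimension grows? Doherty \cite{Doh08} used the normal forms of Roberts \cite{Rob75} to prove that they are semi log canonical (slc) and Du Bois in dimension $n\leq5$, provided the variety is $d$-uply embedded with $d\geq3n$. He also gave counterexamples in dimension 30. Datta and Murayama \cite{DM19} proved an $F$-pure analogue under the same two restrictions.

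We remove the restriction on the embedding, find the exact range of dimensions, and measure the failure beyond that range. The measure is the log canonical threshold $\lct(\P^{n+1},X)$, which equals 1 exactly when the hypersurface $X$ is slc.

\begin{mthm}
Let $Y\subset\P^N$ be any smooth projective variety of dimension $n$, and let $X\subset\P^{n+1}$ be its image under a generic projection. Let $r$ be the largest integer with $r(r+1)\leq n$.
\begin{enumerate}[\upshape (i)]
\item If $n\leq16$, then $X$ is semi log canonical and Du Bois. For any $n$, this holds outside a closed subset of codimension at least $17$ in $X$.
\item There are constants $\varepsilon_n<1$, depending only on $n$ and tending to $0$, such that
\[
\lct(\P^{n+1},X)\geq(1-\varepsilon_n)\,\frac{n+r+2}{2^{r+1}}.
\]
If $n=r(r+1)$ and $r$ is sufficiently large, one can take $\varepsilon_n=0$.
\item Suppose $Y$ is $d$-uply embedded. If $d\geq4$ and $n\geq17$, then $X$ is neither semi log canonical nor Du Bois. If $d\geq2$, then $\lct(\P^{n+1},X)\leq(n+r+2)/2^{r+1}$.
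\end{enumerate}
\end{mthm}

For the other values of $n\geq 17$ we do not determine the least threshold exactly.

The basic result about arbitrary embeddings is Mather's transversality theorem \cite{Mat73}. It implies that a generic projection is stable for $n\leq14$, but it applies only to modular strata, and stability fails in higher dimensions. Instead we attach to each dimension a number $\Lambda_n$, defined by versal deformations, and prove directly that $\lct(\P^{n+1},X)\geq\Lambda_n$ (Corollary \ref{C:transfer}). The proof adapts to jet schemes a submodule argument of Mather, in the form given by Beheshti and Eisenbud \cite{BE10,BE11}. We obtain $\Lambda_{16}=1$ from a short classification, which overlaps with Mather's classification of stable germs \cite{Mat71}. The asymptotic bound comes from an induction on the corank.

Lazarsfeld \cite[7.2.17]{Laz04} observed that points of corank $r$ force multiplicity at least $2^r$, and the upper bound in (iii) uses the same points. In the other direction, Ran \cite{Ran22} bounds the lengths of the fibers asymptotically by $2^{\sqrt n+1}$ when the embedding has large codimension. Pukhlikov \cite{Puk12} bounds the multiplicity of a zero in terms of the codimension of a family of equations, and our Lemmas \ref{L:crude} and \ref{L:fine} are estimates of that kind. A multiplicity bound of order $2^r$ only gives a threshold of order $2^{-r}$, which misses (ii) by a factor of order $n$.

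\section{Definitions and Conventions}

We work over $\C$. A generic projection is one from a suitable dense Zariski open set of projections. It is finite and birational onto its image.

For a function $R$ on a manifold, $\lct_p(R)>a$ means that $|R|^{-2a}$ is integrable near $p$. We call $R$ \emph{log canonical} (lc) at $p$ if $\lct_p(R)\geq1$. The threshold is lower semicontinuous and is at least $1/\mult_pR$. It does not increase under pullback, and submersions preserve it. If the coordinates have nonnegative weights with sum $A$, and $R$ has weighted order $D$, then $\lct_0(R)\leq A/D$. See \cite[Ch.~9]{Laz04}. For a reduced hypersurface, being slc, being Du Bois and having an lc equation are equivalent (\cite[4.9, 6.32]{Kol13}, \cite[Cor.~4.3]{Doh08}).

We use two facts about $\ell$-jets, that is, maps from $\Spec\C[t]/(t^{\ell+1})$ to a smooth variety \cite{Mus02,ELM04}.
\begin{enumerate}
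\item[(J1)] Suppose $R$ has order $\ell$ along a divisor over the variety with log discrepancy $A$. Then there is an irreducible set of $\ell$-jets, of codimension at most $A$, along which $R$ has order exactly $\ell$, and whose base points are dense in the center of the divisor.
\item[(J2)] If $\lct_p(R)>a$, then over a neighborhood of $p$ the $\ell$-jets along which $R$ has order at least $\ell$ have codimension greater than $a\ell$.
\end{enumerate}

\subsection{Local Resultants}

Let $(\cO,\m)$ be the ring of convergent power series in $x_1,\dots,x_r$. A \emph{system} is a tuple $f=(f_1,\dots,f_{r+1})$ of elements of $\m$ such that $Q=\cO/(f)$ has finite dimension. We consider systems up to contact equivalence, generated by coordinate changes and by invertible matrices over $\cO$. We also identify $f$ with $(f,x_{r+1})$. Every system is then equivalent to a polynomial one with all $f_j\in\m^2$, whose number of variables is the \emph{corank}. Put
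\[
T^1_f=Q^{r+1}\Big/\sum_i Q\cdot\partial f/\partial x_i,
\]
and write $\be_j$ for the standard basis of $Q^{r+1}$.

A deformation $F(x,s)$ of $f$ over a smooth germ $T$ is \emph{versal} if its Kodaira--Spencer map to $T^1_f$ is surjective, and \emph{miniversal} if that map is bijective. Every deformation is induced from a miniversal one, by a submersion if it is versal. Versality is open: near any nearby point $s$, the base maps submersively to the product of the miniversal bases of the zeros of $F(\cdot,s)$. See \cite{MN20}.

The zero scheme of a versal deformation is smooth of dimension $\dim T-1$ and finite over $T$. Its structure sheaf therefore has a square presentation over $\cO_T$, whose determinant $R$ we call the \emph{resultant} (cf.\ \cite{MP89}). It generates a Fitting ideal, so it is defined by pullback for every deformation, and along an arc $s(t)$ it satisfies
\begin{equation}\label{E:length}
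\ord_tR(s(t))=\dim\C[[t,x]]/(F(x,s(t))).
\end{equation}
If there are several zeros, the resultant is the product of the local ones. If $\pi$ is a finite birational map from a manifold onto a hypersurface, then the resultant of the systems $\pi-b$, as a function of $b$, is a reduced equation of the image.

\begin{defn}
Let $R$ be the resultant on the miniversal base of $f$. Put $\lambda(f)=\lct_0(R)$, and let $\Sigma_a(f)$ be the germ of the locus where $\lct(R)\leq a$. Define
\[
\Lambda_n=\inf\{a\mid \Sigma_a(f)\text{ is nonempty and of codimension at most }n+1\text{ for some }f\}.
\]
\end{defn}

The resultant of any deformation of $f$ has threshold at most $\lambda(f)$. In a simultaneously versal deformation of several zeros, the local resultants depend on disjoint sets of variables, so the threshold is the least of the numbers $\lambda$. For algebraic families the resultant exists \'etale locally. Hence (J1) and (J2) apply to it, and $\lambda$ is Zariski lower semicontinuous.

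Let $P_r$ be the space of polynomials in $r$ variables with terms of degrees $2,\dots,K$. A \emph{family} of codimension at most $e$ is an irreducible closed subset $W\subset P_r^m$, of codimension at most $e$, which is stable under the action of $GL_m$ on the equations. We always take $K$ large, and in particular $K\geq e+2$. For $m=r+1$ we write $\lambda(W)$ for the general, that is the largest, value of $\lambda$ on the systems in $W$.

\begin{lemma}\label{L:family}
Suppose that some $\Sigma_a$ is nonempty of codimension at most $n+1$. Then there is a family $W\subset P_r^{r+1}$ with $r(r+1)+\codim W\leq n$ and $\lambda(W)\leq a$. Moreover, for $f$ in a Zariski dense subset of $W$, each system over $\Sigma_a(f)$ has a single zero, at which $\dim T^1=\dim T^1_f$.
\end{lemma}

\begin{proof}
Move to a general point of a largest component of $\Sigma_a$. There $\Sigma_a$ is smooth, and each zero continues along it as a single zero with constant corank and constant $\dim T^1$. Also $\Sigma_a$ is locally the preimage of $\Sigma_a(f)$ for one of these zeros $f$. Write $f\in P_r^{r+1}$.

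The space of all tuples of polynomials of degree at most $K$ is a versal base for $f$. In it, the preimage of $\Sigma_a(f)$ is locally invariant under $GL_{r+1}$ and under translation of the variables. The part whose zero is at the origin has codimension at most $n+1+r$. It lies in $P_r^{r+1}$, which has codimension $(r+1)^2$. Take $W$ to be its Zariski closure.
\end{proof}

\section{Estimating Thresholds of Resultants}

\subsection{Weighted Homogeneous Systems}

\begin{lemma}\label{L:cone}
Give the coordinates of $T=T_+\times T_0$ integer weights with sum $A$, positive on $T_+$ and zero on $T_0$. Let $R$ be a germ of weighted order $D$ with initial form $R_0$.
\begin{enumerate}[\upshape (a)]
\item If $R=R_0$, $aD<A$, and $\lct(R)>a$ off $T_0$, then $\lct_0(R)>a$.
\item If $D=A$ and $R$ is lc at $0$, then $R_0$ is lc at every point of $(T_+\setminus0)\times0$.
\end{enumerate}
\end{lemma}

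\begin{proof}
(a) The integral of $|R|^{-2a}$ over a compact shell around $T_0$ is finite. Contracting the shell by $\frac12\in\C^*$ multiplies the integral by $4^{aD-A}<1$. Sum the geometric series.

(b) Let $H$ be a hyperplane through the given point on which a coordinate of $T_+$ is a nonzero constant. The map $\C\times H\to T$, $(\tau,u)\mapsto\tau\cdot u$, has Jacobian $\tau^{A-1}$ times a unit. It pulls $R$ back to $\tau^A\widetilde R$, where $\widetilde R|_{\tau=0}=R_0|_H$. Hence $\tau\widetilde R$ is lc along $\tau=0$. By adjunction $R_0|_H$ is lc at the given point, and so is $R_0$.
\end{proof}

Let $f$ be a weighted homogeneous system, with weights $w_i>0$ and degrees $d_j$. For homogeneous $g\in Q$, give $g\be_j$ the weight $d_j-\deg g$. The miniversal deformation and its classifying maps can be taken equivariant \cite{Pin74}. Applying \eqref{E:length} and the weighted B\'ezout theorem to a general $\C^*$-orbit in the part of positive weight, we see that $R$ is homogeneous of degree
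\[
D=\prod d_j\Big/\prod w_i.
\]
The presentation of $T^1_f$ shows that the sum of its positive weights is at least
\[
A=\sum\Phi(d_j)-\sum\Phi(w_i),\qquad\text{where }\Phi(d)=\sum_{i<d}(d-i)\dim Q_i.
\]
Call $f$ \emph{mild} if $A\geq D$ and $T^1_f$ has no negative weights. Adding terms of higher degree to a mild system does not change its contact class. Indeed, rescaling those terms gives an equivariant deformation over a line of negative weight, and its classifying map must be constant.

\begin{lemma}\label{L:table}
The following systems are mild.
\begin{center}\small\upshape
\begin{tabular}{rlllcc}
 & system & $(w;d)$ & degrees of a basis of $Q$ & $D$ & $A-D$\\ \hline
1 & $x^i,\ 0$ & $(1;i,i)$ & $0,\dots,i-1$ & $i^2$ & $i-1$\\
2 & $xy,\ x^i+y^j,\ \epsilon y^j$ & $(j,i;i+j,ij,ij)$ & see the proof & $ij(i+j)$ & $i+j$\\
3 & $y^2-x^3,\ \tau^i,\ \epsilon\tau^{i+1}$ & $(2,3;6,i,i+1)$ & $0,2,\dots,i-1,[i+1]$ & $i(i+1)$ & $11-i$\\
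4 & $y^2,\ x^2y,\ x^4$ & $(1,2;4,4,4)$ & $0,1,2,2,3,3$ & 32 & 3\\
5 & see below & $(1,2;4,4,5)$ & $0,1,2,2,3,3,4,[5]$ & 40 & 2\\
6 & independent cubics & $(1,1;3,3,3)$ & $0,1,1,2,2,2,3$ & 27 & 1\\
7 & independent quadrics & $(1,1,1;2,2,2,2)$ & $0,1,1,1,2,2$ & 16 & 1\\
8 & see below & $(1,1,1;2,2,2,3)$ & $0,1,1,1,2,2,2,[3]$ & 24 & 0\\
9 & $xz,\ yz,\ p+z^3,\ p'$ & $(3,3,2;5,5,6,6)$ & $0,2,3,3,4,6,6$ & 50 & 2\\
10 & $xz,\ yz,\ p+z^4,\ p'$ & $(2,2,1;3,3,4,4)$ & $0,1,2,2,2,3,4,4$ & 36 & 1\\
11 & $yz,\ xz+y^2,\ xy,\ x^2+z^3$ & $(6,5,4;9,10,11,12)$ & $0,4,5,6,8,10,12$ & 99 & 3\\
12 & $yz,\ xz+y^2,\ xy+z^3,\ x^2$ & $(5,4,3;7,8,9,10)$ & $0,3,4,5,6,8,9$ & 84 & 2\\
13 & $yz,\ xz,\ xy,\ x^2+y^3+z^3$ & $(3,2,2;4,5,5,6)$ & $0,2,2,3,4,4,6,6$ & 50 & 1
\end{tabular}
\end{center}
Here $i,j\geq2$, $\epsilon\in\{0,1\}$, and $p,p'$ are coprime quadratic forms in $x,y$. A degree in brackets may be absent. In row 3, $6\leq i\leq8$ and $\tau^i$ is a monomial of degree $i$ in $x=\tau^2$, $y=\tau^3$. In rows 5 and 8, either the first $r$ forms are a regular sequence, or the system is $(y^2,x^2y,x^5)$, respectively $(xz+y^2,yz+x^2,xy,z^3)$.
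\end{lemma}

\begin{proof}
In row 2, $Q$ has the basis $1,x,\dots,x^{i-1},y,\dots,y^{j-1}$, together with $y^j$ if $\epsilon=0$. In rows 6 and 7, $r$ general combinations of the forms define a complete intersection, whose socle is killed by the remaining form. The other bases are read off from the equations, and $A$ follows from the formula above.

It remains to show that the part of $Q^{r+1}$ of negative weight is spanned by derivatives $\xi f$ along vector fields $\xi$. In rows 1, 4, 6, 7, and for the two special systems of rows 5 and 8, this part is zero. For the other systems of rows 5 and 8, it is spanned by the $\Delta\be_j$ with $j\leq r$, where $\Delta$ is the Jacobian determinant of the first $r$ forms. These are derivatives by Cramer's rule.

In rows 2 and 3, the partial derivatives of $f_1$ remove the $\be_1$-component of any element of negative weight. Only $\tau^{i+1}\be_2$ in row 3 is left, and it comes from $\xi=2y\partial_x+3x^2\partial_y=\tau^2\partial_\tau$.

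In rows 9 and 10, put $i=3$ and $i=4$ respectively. The negative part is $Q_{d_3}\be_1\oplus Q_{d_3}\be_2$. The fields $z^{i-1}\partial_x$, $z^{i-1}\partial_y$, $x\partial_z$, $y\partial_z$ give $(z^i,0)$, $(0,z^i)$, $(x^2,xy)$, $(xy,y^2)$. These span, because multiplication of linear forms in $\C[x,y]/(p,p')$ is a perfect pairing.

In rows 11 and 12, the negative part is spanned by $y^2\be_1$, $z^3\be_1$, $z^3\be_2$ and, in row 11 only, $z^3\be_3$. Use $y\partial_z$, $z^2\partial_y$, $z^2\partial_x$ and $x\partial_y$. In row 13 it is spanned by $y^3\be_j$ and $z^3\be_j$ for $j\leq3$. Use $y^2\partial_z$, $z^2\partial_y$, $z^2\partial_x$, $y^2\partial_x$, $x\partial_z$ and $x\partial_y$.
\end{proof}

\begin{lemma}\label{L:class}
Let $W\subset P_r^{r+1}$ be a family with $r\geq1$ and $r(r+1)+\codim W\leq16$. Then its general member is contact equivalent to a mild system.
\end{lemma}

\begin{proof}
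Define the \emph{cost} of a locus to be $r(r+1)$ plus its codimension. We may discard loci of cost at least 17, and need only treat general members of loci of cost 16. It suffices to put the initial forms, for suitable weights, into the shape of a row of the table. We have $r\leq3$, and $r=1$ gives row 1.

\emph{Case $r=2$.} If some combination of the $f_j$ has a node, we get row 2, since the ideals of finite colength in the ring of a node are $(x^i,y^j)$ and $(x^i+\alpha y^j)$. If all quadratic parts vanish, the cost is 15. Dependence of the cubic parts, or a common factor, costs 2 more, so we get row 6. Otherwise the quadratic parts span $\langle y^2\rangle$, at cost 11.

Suppose that some combination has an ordinary cusp. The other two equations generate an ideal $(\tau^i,\tau^{i+1})$ or $(\tau^i+\alpha\tau^{i+1})$ of $\C\{\tau^2,\tau^3\}$ with $i\geq6$, and a change of $\tau$ removes $\alpha$. The condition $i\geq9$ costs 6 more, so we get row 3.

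If there is no cusp, then $x^3$ occurs in no $f_j$, and the cost is 14. For the weights $(1,2)$, the parts of degree 4 lie in $\langle y^2,x^2y,x^4\rangle$. They span a space of dimension 3 (row 4), dimension 2 (cost 15) or dimension 1 (cost 18). In dimension 2 we get row 5. Indeed, a common factor raises the cost to 16 and may be taken to be $y$, and then $x^5$ occurs in the third equation of the general member.

\emph{Case $r=3$, dependent quadratic parts.} A span of dimension at most 2 costs 20, and a span of dimension 3 costs 15. A net without base points gives row 8. A base point raises the cost to 16. The general net with base point $(0:0:1)$ is $\langle xz+p_1,\,yz+p_2,\,xy\rangle$, with $p_1,p_2$ forms in $x,y$. Adding a linear form in $x,y$ to $z$, and rescaling, turns it into $\langle xz+y^2,\,yz+x^2,\,xy\rangle$. This net generates every cubic monomial except $z^3$, so we again get row 8.

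\emph{Case $r=3$, independent quadratic parts.} Without a base point we get row 7. A base point, say $(0:0:1)$, costs 14. The $4\times2$ matrix of coefficients of $xz$ and $yz$ has rank 2, since lower rank costs 3 more. So we may assume that the quadratic parts are $xz+p_1$, $yz+p_2$, $p_3$, $p_4$, with the $p_j$ forms in $x,y$.

Let $p_3,p_4$ be coprime. If $z^3$ occurs in $f_3$ or $f_4$, we get row 9. If not, the cost is 16. Remove $z^3$ from $f_1,f_2$ by adding multiples of $z^2$ to $x$ and $y$, and remove $xz^2,yz^2$ from $f_3,f_4$ by subtracting multiples of $f_1,f_2$. The general member then gives row 10.

A common factor of $p_3,p_4$ raises the cost to 15. The quadratic parts can then be written as $yz,\ xz+\beta y^2,\ xy,\ x^2$. If $\beta\neq0$ and $z^3$ occurs in $f_4$, we get row 11. If $\beta\neq0$ and it does not occur, the cost is 16 and the general member gives row 12. If $\beta=0$, the cost is 16 and the general member gives row 13.
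\end{proof}

\begin{thm}\label{T:16}
$\Lambda_{16}=1$.
\end{thm}

\begin{proof}
In corank 0 the resultant is a coordinate, so $\Lambda_{16}\leq1$. If the inequality is strict, Lemmas \ref{L:family} and \ref{L:class} give $a<1$ and a mild $f$ with $\lambda(f)\leq a$, such that $\dim T^1$ is constant along $\Sigma_a(f)$. Write the miniversal base as $T=T_+\times T_0$. At a point outside $T_0$, the Euler vector field is nonzero and lies in the kernel of the surjective Kodaira--Spencer map, so $\dim T^1<\dim T$ there. Hence $\Sigma_a(f)\subset T_0$. Lemma \ref{L:cone}(a) now gives $\lambda(f)>a$, a contradiction.
\end{proof}

\subsection{Deformations That Are Not Versal}

Without a hypothesis on the embedding, even the space of all projections need not deform a fiber versally. The next result shows that the thresholds do not suffer from this.

\begin{thm}\label{T:transfer}
Let $Y^\circ\subset\mathbb{A}^N$ be a smooth closed subvariety of dimension $p$, and let $V_d$ be the space of $(p+1)$-tuples of polynomials of degree at most $d$. Let $d\geq1$, and let $U\subset V_d$ be a dense open set, stable under adding $V_{d-1}$, over which the universal zero scheme in $Y^\circ\times U$ is finite. Then for general $u\in U$ and all $a<\Lambda_n$, the locus in $u+V_{d-1}$ where the resultant has threshold at most $a$ has codimension at least $n+2$.
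\end{thm}

\begin{proof}
By generic smoothness on a log resolution, it suffices to treat very general $u$. Suppose the locus has a component of codimension at most $n+1$. Take a divisor computing the threshold at its general point, with log discrepancy $A$ and order $\ell$, so that $A\leq a\ell$.

Put $C=\C[t]/(t^{\ell+1})$. Apply (J1), and take a suitable component of the set of pairs $(u,b)$ such that the resultant has order $\ell$ along the jet $u+b(t)$. Since $u$ is very general, we obtain after shrinking a smooth irreducible $S\subset U\times(V_{d-1}\otimes C)$ with the following properties. The map $S\to U$ is smooth. Its fibers have codimension at most $A$ in $V_{d-1}\otimes C$, and their images under $t\mapsto0$ have codimension at most $n+1$ in $V_{d-1}$. For $s=(u,b)\in S$, the tuple $F_s=u+b(t)$ defines a subscheme $\cZ_s\subset Y^\circ\times\Spec C$ of length $\ell$, by \eqref{E:length}.

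Choose local coordinates $s_1,\dots,s_\delta$ centered at a general point $0\in S$. Let $B$ be the coordinate ring of $\cZ_0$, and put
\[
M=B^{p+1}\Big/\sum_iB\cdot\frac{\partial F}{\partial s_i}\Big|_{s=0}.
\]
Since $S\to U$ is smooth, the image of $V_d$ in $M$ lies in the image of $V_{d-1}\otimes C$. The latter is therefore stable under $t$ and under the coordinates of $\mathbb{A}^N$. It contains the generators of $M$, so it is all of $M$. The surjection $V_{d-1}\otimes C\to M$ kills the tangent space to the fiber of $S\to U$, whence
\begin{equation}\label{E:M}
\dim M\leq A,\qquad\dim M/tM\leq n+1.
\end{equation}

We now realize $M$ as a normal space by letting $s$ depend on the point $(y,t)$. Let $G$ be a finite-dimensional space of $\delta$-tuples of polynomials in $(y,t)$ that surjects onto $B^\delta$. The total space $\cZ$ of the $\cZ_s$ is finite and flat over $S$, so it is Cohen--Macaulay of dimension $\delta$. Hence the intersections $\cZ^g=\cZ\cap\{s=g(y,t)\}$, for small $g\in G$, form a flat family of length $\ell$. Near $\cZ_0$, projection identifies $\cZ^g$ with the subscheme of $Y^\circ\times\Spec C$ defined by $F_{g(y,t)}(y,t)$.

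For large $K$, the pairs $(g,\Psi)$ with $\Psi\in V_K\otimes C$ vanishing on $\cZ^g$ form a vector bundle $\mathcal{E}$ over a neighborhood of $0\in G$. Its tangent space at $(0,F_0)$ consists of the $(\dot g,\dot\Psi)$ with
\[
\dot\Psi=\sum\dot g_i\,\partial F/\partial s_i\quad\text{in }B^{p+1}.
\]
So the differentials of the maps $\Psi\colon\mathcal{E}\to V_K\otimes C$ and $\Psi(0)\colon\mathcal{E}\to V_K$ at this point have cokernels $M$ and $M/tM$. The bounds \eqref{E:M} on these cokernels persist at nearby points.

The germ of $V_K$ at $F_0|_{t=0}$ is simultaneously versal for the zeros of that tuple. Its resultant has order at least $\ell$ along every nearby jet $\Psi$ coming from $\mathcal{E}$, by \eqref{E:length}. By (J2) and the first bound, the threshold is at most $A/\ell\leq a$ at each of the points $\Psi(0)$. By the second bound, these points fill a set of codimension at most $n+1$. So $\Sigma_a(f)$ has codimension at most $n+1$ for one of the zeros $f$, contradicting $a<\Lambda_n$.
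\end{proof}

\begin{cor}\label{C:transfer}
Let $X\subset\P^{p+1}$ be a generic projection of any smooth projective variety $Y$ of dimension $p$. The locus where $X$ has threshold less than $\Lambda_n$ has codimension at least $n+2$ in $\P^{p+1}$. In particular, $\lct(\P^{p+1},X)\geq\Lambda_p$.
\end{cor}

\begin{proof}
The projection is given by general linear forms $l_0,\dots,l_{p+1}$, and no component of the locus lies in the hyperplane $l_0=0$. Fix $l_0$, and apply the theorem to $Y^\circ=Y\setminus\{l_0=0\}$ with $d=1$.
\end{proof}

The case $d=2$ will drive our induction. Put $\beta_r=1/\lambda(q)$, where $q$ is a general system of $r+1$ quadratic forms in $r$ variables. By rescaling and semicontinuity, every system with quadratic part $q$ has $1/\lambda\leq\beta_r$.

\begin{cor}\label{C:beta}
For $r\geq1$ we have $\displaystyle\beta_r\leq\max\Big\{\frac{2^{r+1}}{r^2+2r+2},\ \frac1{\Lambda_{r(r+1)-1}}\Big\}$.
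\end{cor}

\begin{proof}
Take $Y^\circ=\mathbb{A}^r$. Translations of the variables act freely on $q+V_1$ and identify it with $\C^r\times T_+$. Here $T_+$ has $r^2$ coordinates of weight 1 and $r+1$ of weight 2, and the resultant has degree $2^{r+1}$. For $a<\Lambda_{r(r+1)-1}$, the theorem shows that the locus in $T_+$ of threshold at most $a$ is finite. It is $\C^*$-invariant, so it is contained in the origin. Apply Lemma \ref{L:cone}(a).
\end{proof}

\subsection{Multiplicities in Families}

We need a rough estimate valid in any codimension, and a sharp one for small codimension.

\begin{lemma}\label{L:crude}
Let $W\subset P_r^m$, with $m\geq r$, be a family of codimension at most $e$. Its general member satisfies
\[
\dim\cO/(f_1,\dots,f_r)\leq2^r(e+2)^{(2e)^{1/3}}.
\]
If $m=r+1$, the same bound holds for $1/\lambda(W)$.
\end{lemma}

\begin{proof}
Let the quadratic parts of a general member define a cone of dimension $s$. By $GL_m$-invariance, the first $r-s$ of them form a regular sequence. The others vanish on a component of its zero set, which imposes at least $\binom{s+1}2$ conditions on each. Hence $e\geq s^3/2$. Choose linear forms $z_i$ such that $(f_1,\dots,f_{r-s},z_1,\dots,z_s)$ has colength $2^{r-s}$.

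The projection $W_j$ of $W$ to the first $j$ factors equals $W\cap(P_r^j\times0)$, so it is closed. Every fiber of $W_j\to W_{j-1}$ is a closed cone of codimension at most $e$ in $P_r$. It therefore contains a nonzero combination $g_i$ of $z_i^2,\dots,z_i^{e+2}$. Choosing these in turn, we find $(f_1,\dots,f_{r-s},g_1,\dots,g_s)\in W_r$, of colength at most $2^{r-s}(e+2)^s$. The first claim follows by semicontinuity. For the second, \eqref{E:length} applied to $(f_1,\dots,f_r,f_{r+1}+t)$ gives $\mult_0R\leq\dim\cO/(f_1,\dots,f_r)$.
\end{proof}

\begin{lemma}\label{L:restrict}
Let $\Theta$ be a linear subspace of codimension at most $e$ in the space of $m$-tuples of quadratic forms on $V$. If $V'\subset V$ is a general subspace of codimension $h\geq\sqrt{2e}$, then $\Theta$ restricts onto the space of all $m$-tuples of quadratic forms on $V'$.
\end{lemma}

\begin{proof}
Otherwise $N=\Theta^\perp\subset S^2V\otimes\C^m$ meets $S^2V'\otimes\C^m$ nontrivially for every $V'$. This condition on $N$ is closed and $GL(V)\times GL_m$-invariant, so by Borel's fixed point theorem we may assume $N$ is Borel-fixed. Take $V'=\langle v_{h+1},v_{h+2},\dots\rangle$ in the corresponding basis. Then $N$ contains a monomial $v_iv_j\otimes\be_l$ with $i,j>h$, and hence all those with $i,j\leq h+1$. Thus $e\geq\binom{h+2}2$, which is false.
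\end{proof}

\begin{lemma}\label{L:fine}
Let $W\subset P_k^k$ be a family of codimension at most $e$. Put $h=\lceil\sqrt{2e}\,\rceil$ and $L=e+2$, and assume $k>2h$. Then the general $g\in W$ satisfies
\[
\dim\cO/(g)\leq2^k+(k+1)^{2h+1}\big(k+(h+1)L\big)^h.
\]
\end{lemma}

\begin{proof}
Take $g$ generic over a countable field of definition of $W$. The ideal $I=(g)$ is $\m$-primary by Lemma \ref{L:crude}. By $GL_k$-invariance we may assume that the $g_j$ are general combinations of fixed generators of $I$. Adjoin the coefficients of $g_1,\dots,g_{k-1}$ to the field of definition, and let $\Bbbk$ be the algebraic closure of the result. Counting transcendence degrees gives:
\begin{itemize}
\item[$(*)$] a linear subspace of $P_k$ that is defined over $\Bbbk$ and contains $g_k$ has codimension at most $e$.
\end{itemize}
Let $q_j$ be the quadratic part of $g_j$, and let $\mathfrak q$ be the ideal sheaf generated by the $q_j$ on $\P^{k-1}$.

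\emph{Step 1: passing to the quadrics.} Let $\gamma$ be a branch of the curve $g_1=\dots=g_{k-1}=0$, and let $z$ be a general linear form. By $(*)$, some nonzero combination of $z^2,\dots,z^L$ has order at least $\ord_\gamma g_k$ along $\gamma$. So $\ord_\gamma I\leq L\ord_\gamma\m$. Each exceptional divisor of the normalized blow-up of $I$ maps onto $\P^{k-1}$, and so is met at a general point by such a branch. Hence $\m^L$ is integral over $I$. Put $I'=(q)+\m^L$, and let $I''\subset I'$ be a reduction with $k$ generators. Passing to initial forms, we obtain for the Hilbert--Samuel multiplicities
\[
\dim\cO/I=\mult(I+\m^L)\leq\mult(I')=\dim\cO/I''.
\]

\emph{Step 2: the excess.} Add $\epsilon x_j^2$ to the $j$-th generator of $I''$. For small $\epsilon\neq0$ the origin has multiplicity $2^k$, so the other nearby zeros have total multiplicity $\dim\cO/I''-2^k$. Away from the origin, $\m^{k+1}/I''_\epsilon\m^{k-1}$ agrees with $\cO/I''_\epsilon$. Semicontinuity of length gives
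\[
\dim\cO/I''-2^k\leq\dim\m^{k+1}/I''\m^{k-1}.
\]

\emph{Step 3: many quadrics are integral.} Let $J_2$ be the space of quadratic forms lying in the integral closure of $\mathfrak q$. At the generic point of the center of each Rees valuation of $\mathfrak q$, the $k-1$ general combinations $q_1,\dots,q_{k-1}$ generate a reduction. So these valuations are among the Rees valuations of $(q_1,\dots,q_{k-1})$, and $J_2$ is defined over $\Bbbk$. It contains $q_k$, so it has codimension at most $e$ by $(*)$. Put $J=(J_2)+\m^L$.

\emph{Step 4: Skoda's theorem.} The tuples of quadrics with a base point at which the $k\times(k-1)$ Jacobian matrix has rank at most $k-1-h$ have codimension at least $1+h(h+1)>e$. So the rank is at least $k-h$ at every base point of $q$. Let $\sigma$ be the blow-up of the origin, with exceptional divisor $E$, and write the pullback of $I'$ as $\fa\cdot\cO(-2E)$. Locally, $\fa$ is trivial or contains $k-h$ coordinates. Thus the multiplier ideal $\cJ(\fa^{k-h-1})$ is trivial, and the integral closure of $\fa$ satisfies $\overline{\fa}^{\,h+1}\subset\cJ(\fa^k)$. The birational transformation rule and Skoda's theorem \cite[9.2.33, 9.6.21]{Laz04} give
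\[
J^{h+1}\m^{k-1-2h}\subset\sigma_*\big(\cJ(\fa^k)(-(k+1)E)\big)=\cJ\big((I'')^k\big)=I''\cJ\big((I'')^{k-1}\big)\subset I''\m^{k-1}.
\]
The last inclusion holds because $I''\subset\m^2$ and $\cJ(\m^{2k-2})=\m^{k-1}$.

\emph{Step 5: counting.} By Lemma \ref{L:restrict} we can split the variables as $(y,z_1,\dots,z_h)$ so that $J_2$ contains each $y_iy_j$ modulo $(z)$. Then $\m^{k+1}/J^{h+1}\m^{k-1-2h}$ is spanned by monomials of degree at most $2h+1$ in $y$ and of total degree less than $k+(h+1)L$. Their number is at most the stated error term.
\end{proof}

\section{Singularities of Generic Projections}

\subsection{Proof of the Main Theorem}

Part (i) is Corollary \ref{C:transfer} combined with Theorem \ref{T:16}. Part (ii) is Corollary \ref{C:transfer} combined with the next theorem, since $n+r+2\sim r^2$. Part (iii) is proved in \S\ref{S:counter}.

\begin{thm}\label{T:asym}
Let $r$ be the largest integer with $r(r+1)\leq n$. Then $\Lambda_n>0$, and
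\[
\Lambda_n\geq(1-o(1))\,r^2/2^{r+1}\quad\text{as }n\to\infty.
\]
For large $r$ we have $\Lambda_{r(r+1)}\geq(r^2+2r+2)/2^{r+1}$.
\end{thm}

\begin{proof}
Let $B_r$ be the supremum of $1/\lambda(W)$ over all families $W\subset P_\rho^{\rho+1}$ with $\rho\leq r$ whose codimension $e$ satisfies $\rho(\rho+1)+e\leq(r+1)(r+2)$. It is finite by Lemma \ref{L:crude}. Lemma \ref{L:family} gives $1/\Lambda_n\leq B_r$. Together with Corollary \ref{C:beta}, it also gives
\begin{equation}\label{E:beta}
\frac1{\Lambda_{r(r+1)}}\leq\max\{\beta_r,B_{r-1}\}\leq\max\Big\{\frac{2^{r+1}}{r^2+2r+2},\,B_{r-1}\Big\}.
\end{equation}
Put $b_r=r^2B_r/2^{r+1}$. It suffices to prove $\limsup b_r\leq1$. The last assertion then follows because $B_{r-1}$ is asymptotically at most half of the other term on the right of \eqref{E:beta}.

Let $r$ be large, and let $W$ be one of the families above. If $\rho\leq r-r^{0.7}$, Lemma \ref{L:crude} gives
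\[
1/\lambda(W)\leq2^{\rho+O(r^{2/3}\log r)}\leq2^{r+1}/r^2.
\]
Otherwise $e\leq(r+1-\rho)(2r+2)\leq3r^{1.7}$. Put $k=\lfloor r^{0.9}\rfloor$, and split the variables generally as $(y,z)$ with $z\in\C^k$. Let $f'$ be the first $\rho-k+1$ equations of a general member of $W$. Applying Lemma \ref{L:restrict} to the quadratic parts of a tangent space of $W$, we see that $f'(y,0)$ has general quadratic part. So $1/\lambda(f'(y,0))\leq\beta_{\rho-k}$.

We specialize the last $k$ equations to functions of $z$ alone. The fiber of $W$ over $f'$ is a closed $GL_k$-stable cone of codimension at most $e$ in $P_\rho^k$. Its intersection with the linear subspace $P_k^k$ of polynomials in $z$ therefore contains a family of codimension at most $e$. Since $\sqrt e\log r=o(k)$, Lemma \ref{L:fine} gives a member $(f',g(z))$ of $W$ with
\[
\mu:=\dim\C\{z\}/(g)\leq(1+o(1))\,2^k.
\]
Keep $g$ fixed, and add to $f'$ the terms of a versal deformation of $f'(y,0)$. The length \eqref{E:length} of a complete intersection is additive along a composition series of $\C\{z\}/(g)$. So the resultant of this deformation is the $\mu$-th power of the resultant of $f'(y,0)$. Consequently
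\[
1/\lambda(W)\leq1/\lambda(f',g)\leq(1+o(1))\,2^k\beta_{\rho-k}.
\]

Now bound $\beta_{\rho-k}$ by \eqref{E:beta}. Using $\rho\leq r$ and $\rho-k=(1-o(1))r$, we obtain
\[
b_r\leq(1+o(1))\max\Big\{1,\ \tfrac12\max_{r/2\leq j<r}b_j\Big\}.
\]
This shows first that the $b_r$ are bounded, and then that $\limsup b_r\leq1$.
\end{proof}

\subsection{Counterexamples in Higher Dimensions}\label{S:counter}

Consider the system $f=(xz+y^2,\,yz+x^2,\,xy,\,z^4)$. Its algebra $Q$ has the basis $1,x,y,z,x^2,y^2,z^2,z^3$. We deform it with 19 parameters:
\begin{align*}
F_1&=xz+y^2+a_1x+b_1y+c_1,\\
F_2&=yz+x^2+a_2x+c_2,\\
F_3&=xy+a_3x+b_3y+c_3+d_3z+\gamma z^2+\eta z^3,\\
F_4&=z^4+\alpha z^3+\beta x^2+\beta'y^2+a_4x+b_4y+c_4+d_4z+\delta z^2.
\end{align*}
This deformation is versal. Indeed, the derivatives of $f$ along constant vector fields eliminate $z\be_1$, $z\be_2$ and $y\be_2$. Those along linear vector fields span $Q_2\be_1\oplus Q_2\be_2\oplus\langle x^2,y^2\rangle\be_3$. The fields $z^2\partial_x$ and $z^2\partial_y$ give $z^3\be_1$ and $z^3\be_2$.

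\begin{prop}\label{P:17}
The resultant $R$ of $F$ is not lc at any point of the $\eta$-axis.
\end{prop}

\begin{proof}
Suppose it is lc at such a point. With $x,y,z$ of weight 1, $R$ is homogeneous of degree 32. The parameter $\eta$ has weight $-1$, $\gamma$ has weight 0, and the other weights are positive with sum $4+3+5+20=32$. If we give $\eta$ the weight 0 instead, the initial form of $R$ is $R'=R|_{\eta=0}$. By Lemma \ref{L:cone}(b), $R'$ is lc at the point where $\alpha=\beta=\beta'=1$ and all other parameters vanish.

At that point the system has the two zeros $(0,0,0)$ and $(0,0,-1)$, so $R'$ is a product of two local resultants. Give $(x,y,z)$ the weights $(3,3,2)$ and the equations the degrees $(5,5,6,6)$. Then $\alpha,\beta,\beta'$ have weight 0, and the other weights are positive with sum $9+7+18+18=52$.

The initial form of the first factor is the resultant $R_0$ of the system $F^0$ obtained by deleting $y^2$ from $F_1$, $x^2$ from $F_2$ and $z^4$ from $F_4$. Its degree is 50. The second factor is the value of $F_3$ at the solution of $F_1=F_2=F_4=0$ near $(0,0,-1)$. For that solution, $x$ and $y$ lie in the ideal $(c_1,c_2)$, and $z=-\alpha$ up to terms of positive weight. So its initial form is $\alpha^2\gamma$, of degree 2. Lemma \ref{L:cone}(b) applies again. It shows that $\gamma R_0$ is lc wherever $\alpha=\beta=\beta'=1$ and the other parameters are not all zero.

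Now consider the smooth subvariety $\Gamma$ of codimension 7 given by
\[
b_1=a_2=c_3=d_3=\gamma=0,\qquad c_1=a_1b_3,\qquad c_2=-a_1a_3.
\]
Over $\Gamma$, the equations $F^0_1,F^0_2,F^0_3$ vanish on the twisted cubic
\[
x=-\frac{c_1}{z+a_1},\qquad y=-\frac{c_2}{z}.
\]
At a general point of $\Gamma$, the restriction of $F_4^0$ to this curve has poles of orders $2,2,3$, and hence seven distinct zeros. So $\gamma R_0$ has multiplicity at least 8 along $\Gamma$, and is not lc at any point of $\Gamma$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of part \textup{(iii)} of the Main Theorem]
At a point of $Y$, choose local coordinates that are ratios $s_i/s_0$ of linear forms in the original embedding. Every polynomial map $\varphi\colon\C^n\to\C^{n+1}$ of degree at most $d$ in these coordinates is the germ of a linear projection of the $d$-uple embedding, possibly with base points elsewhere. Euclidean open sets of projections are Zariski dense. So it suffices to find $\varphi$ such that all nearby maps have the required singularity.

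Let $n=17$ and $d\geq4$. Set $\eta=0$, and let $u$ denote the 14 remaining parameters other than $c=(c_1,\dots,c_4)$. Solving $F=0$ for $c$ gives a map $\varphi\colon(x,y,z,u)\mapsto(u,c)$ of degree 4. For $\varphi'$ near $\varphi$, the systems $\varphi'-b$ are induced from $F$ by a map from an open set of $\C^{18}$ to $\C^{19}$. This map is close to the inclusion of $\{\eta=0\}$, so by transversality it meets the $\eta$-axis. By Proposition \ref{P:17}, the equation of the image of $\varphi'$ is not lc at that point. For $n>17$, take the product of $\varphi$ with an identity map.

Now let $d\geq2$. Take $r+1$ general quadratic forms $q$ in $x\in\C^r$. Let $u$ range over a complement to $\{dq(x)\}$ in the space of $(r+1)\times r$ matrices. Let $\varphi$ be the product of $(x,u)\mapsto(q(x)+ux,u)$ with the identity of $\C^{n-r(r+1)}$. Its differential is transverse to the locus of corank $r$, so every nearby map has a point of corank $r$.

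In suitable coordinates such a map is $(x,v)\mapsto(\psi(x,v),v)$, with $v\in\C^{n-r}$ and all $\psi_j\in(x,v)^2$. Give the first $r+1$ target coordinates weight 2 and the others weight 1. Along an arc $(t^2b,tv)$, the equations $\psi(x,tv)-t^2b$ lie in $(t,x)^2$. By \eqref{E:length}, the equation of the image has weighted order at least $2^{r+1}$. The weights sum to $n+r+2$, which gives the bound.
\end{proof}

\end{document}
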